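\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\cSet}{\mathrm{cSet}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\cube}{\square}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\st}{{\ast}}
\DeclareMathOperator{\Map}{Map}

\title[An unmarked cubical model for $(\infty,n)$-categories]{On an unmarked cubical model\\ for $(\infty,n)$-categories}
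\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $n$, ordinary cubical sets with connections model $(\infty,n)$-categories, with no marked cubes at all. The model structure has the monomorphisms as cofibrations and is monoidal for the geometric product, which computes the Gray product. It is obtained from a rigidity theorem: every map between the underlying cubical sets of two saturated $n$-trivial comical sets preserves the markings. The proof combines a cubical form of the moving lemma of Gagna, Harpaz and Lanari with an induction on $n$ which recognizes the marked squares. As an application we show that the lax cubes are dense in $(\infty,n)$-categories when only the faces, degeneracies and connections between them are retained. We close with an example showing that rigidity fails without connections.
\end{abstract}

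\maketitle
\tableofcontents

\section*{Introduction}

Much of the convenience of quasi-categories comes from the fact that they are simplicial sets with a property, and that functors between them are arbitrary simplicial maps. Cubical sets behave equally well in low dimensions: they model $\infty$-groupoids~\cite{Cisinski} and, by work of Doherty, Kapulkin, Lindsey and Sattler, $(\infty,1)$-categories~\cite{DKLS}.

For $n\geq 2$ the simplicial and cubical models of $(\infty,n)$-categories carry extra structure, a \emph{marking}, which records the invertible cells. Verity's complicial sets~\cite{Verity,OR} and the comical sets of Campion, Kapulkin and Maehara~\cite{CKM} are marked in all positive dimensions. These two models are equivalent by a theorem of Doherty, Kapulkin and Maehara~\cite{DKM}, and they present $(\infty,n)$-categories by a theorem of Loubaton~\cite{Loubaton}. The case $n=2$ of the latter is due to Gagna, Harpaz and Lanari~\cite{GHL}. They showed that the marking of a $2$-complicial set can be reconstructed from its marked triangles, which leads to Lurie's scaled simplicial sets~\cite{LurieGoodwillie}. The marked triangles themselves cannot be discarded, because a map of underlying simplicial sets is only a lax functor.

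It is natural to ask whether simplicial or cubical sets can model $(\infty,n)$-categories with no marking at all. Unmarked models exist on more elaborate shapes, notably Ara's $\Theta_n$-sets~\cite{Ara}. Chanavat and Hadzihasanovic~\cite{CH} proposed another one on diagrammatic sets, conjectured in~\cite{Chanavat} to present a localization of the standard theory. They observe that in the simplicial and cubical settings, to their knowledge, ``there is no expectation that unmarked presheaves could support a model''.

We show that cubical sets do support one. Throughout, cubical sets have both kinds of connections, and an \emph{$n$-comical set} is a saturated $n$-trivial comical set in the sense of~\cite{DKM}. The main point is that there are no cubical lax functors.

\begin{thmintro}[Theorem~\ref{t:rigidity}]
Let $X$ be a comical set and let $Y$ be an $n$-comical set, with $n<\infty$. Every map from the underlying cubical set of $X$ to that of $Y$ preserves marked cubes.
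\end{thmintro}

More precisely, we define \emph{invertible} cubes in an arbitrary cubical set, in such a way that all maps preserve them, and we prove that in an $n$-comical set they are exactly the marked cubes. This gives our main result.

\begin{thmintro}[Theorem~\ref{t:main} and Proposition~\ref{p:fibrant}]
Let $0\leq n\leq\infty$. The category of cubical sets has a model structure $\cSet_n$, monoidal for the geometric product and with the monomorphisms as cofibrations, such that the minimal marking and the forgetful functor form a Quillen equivalence
\[ (-)^\flat\colon \cSet_n \rightleftarrows \cSet^+_n \colon U \]
with the comical model for $(\infty,n)$-categories. A cubical set is fibrant if and only if marking its invertible cubes makes it fibrant in $\cSet^+_n$.
\end{thmintro}

For $n=\infty$ the homotopy theory in question is the limit of the theories of $(\infty,n)$-categories along the localization functors, one of the two limits considered in~\cite{BSP}. We make no claim about the limit along the core functors.

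Our strategy is taken from~\cite{GHL}. There, a \emph{moving lemma} deforms an arbitrary simplex into a simplex of a mapping category, thinness is tested in mapping categories, and the Quillen equivalence is proved by restoring the forgotten marking intrinsically. Our moving lemma deforms a $k$-cube into a $(k-1)$-cube of a mapping object. It can also be seen as a weak form of the folding operations in strict cubical categories~\cite{BH,ABS}, which Lucas~\cite{Lucas} used to study invertibility, and it is related to the retraction of a cube onto a suspension in~\cite{CampionDense}. In those works composition is part of the given structure. Here it has to be recognized in a bare cubical set, and this amounts to recognizing the marked squares. The new ingredient (Theorem~\ref{t:squares}) is that a square in an $n$-comical set is marked as soon as it extends, as a map of \emph{unmarked} cubical sets, to the cubical nerve of the poset $[1]\times[1]$.

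As an application we obtain a density theorem. Campion~\cite{CampionDense}, extending a two-dimensional result of Campbell and Maehara, proved that the lax cubes, with \emph{all} functors between them, are dense in $(\infty,n)$-categories. He used this to characterize the Gray product~\cite{CampionGray}; see~\cite{GHStreet,KN} for related presentations. We show that faces, degeneracies and connections suffice. Thus an $(\infty,n)$-category is determined by its cubical space of lax cubes, with no composition operations specified. Doherty~\cite{Doherty} proved that connections can be dropped in the presence of markings. Our results say that markings can be dropped in the presence of connections, and Proposition~\ref{p:no-connections} shows that rigidity fails if one drops both.

Here is the plan of the paper. In \S\ref{sec:prelim} we recall what we need about cubical and comical sets. In \S\ref{sec:moving} we prove the moving lemma. We identify the marked squares in \S\ref{sec:squares} and the marked cubes of all dimensions in \S\ref{sec:cubes}. The model structure and the Quillen equivalence are constructed in \S\ref{sec:main}. Density and the counterexample are treated in \S\ref{sec:nerve}. The appendix lists the general results of homotopical algebra that we use.

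\section*{Notation}

We write $[m]$ for the poset $\{0<\dots<m\}$, and $\wedge,\vee$ for minimum and maximum. Cubical operators are written as substitutions: if $x$ is an edge, then $x(t_1\vee t_2)$ is the square obtained from $x$ by the operator $\vee\colon[1]^2\to[1]$.

The faces of a $k$-cube $x$ are indexed by words $w\in\{0,1,\st\}^k$. The face $x|w$ is obtained by setting $t_i=w_i$ whenever $w_i\neq\st$. For example, the edges of a square $\sigma$ are $\sigma|0\st$, $\sigma|1\st$, $\sigma|\st0$ and $\sigma|\st1$. The face $t_i=\eps$ is denoted $\partial_{i,\eps}x$ and called a \emph{facet}.

\section{Preliminaries}\label{sec:prelim}

This section fixes conventions and states the results on cubical and comical sets on which we rely. We follow~\cite{DKLS,DKM}.

\subsection{Cubical sets}

The \emph{box category} $\cube$ is the subcategory of posets with objects $[1]^k$, $k\geq0$, generated by three kinds of maps. \emph{Faces} insert a constant coordinate, \emph{degeneracies} delete a coordinate, and \emph{connections} replace two adjacent coordinates by their minimum or by their maximum. A \emph{cubical set} is a presheaf on $\cube$, and $\cSet$ is the category of these. A cube is \emph{degenerate} if it is in the image of a degeneracy or of a connection.

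We write $\cube^k$ for the representable cubical set, $\partial\cube^k$ for the union of its facets, and $\sqcap^k_{i,\eps}$ for the union of the facets other than $\partial_{i,\eps}$. Every cubical set is built by attaching its non-degenerate cubes along their boundaries, in order of dimension. The \emph{geometric product} $\otimes$ is the biclosed monoidal structure on $\cSet$ with $\cube^k\otimes\cube^l=\cube^{k+l}$.

\begin{define}
The \emph{cubical nerve} $\rN P$ of a poset $P$ is the cubical set whose $k$-cubes are all the monotone maps $[1]^k\to P$. We put
\[ K:=\rN([1]^2), \]
and we regard $\cube^2$ as the cubical subset of $K$ generated by the identity map.
\end{define}

Taking products of monotone maps gives a natural map $\rN P\otimes\rN Q\to\rN(P\times Q)$.

The \emph{critical edge} of $\sqcap^k_{i,\eps}$ is the face whose word has $\st$ in position $i$ and $1-\eps$ elsewhere. A \emph{cubical quasi-category} is a cubical set $A$ such that, for $k\geq2$, every map $\sqcap^k_{i,\eps}\to A$ sending the critical edge to a degenerate edge extends to $\cube^k$.

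\begin{thm}[{\cite[Theorems 4.2, 4.16 and 6.1]{DKLS}}]\label{t:DKLS}
There is a model structure on $\cSet$ whose cofibrations are the monomorphisms and whose fibrant objects are the cubical quasi-categories. The triangulation functor $T$, given by $T\cube^k=(\Delta^1)^k$, is a left Quillen equivalence from it to the Joyal model structure.
\end{thm}

\begin{cor}\label{c:extend}
Every square in a cubical quasi-category extends along $\cube^2\subseteq K$.
\end{cor}
\begin{proof}
The inclusion $\cube^2\subseteq K$ is the unit of the triangulation adjunction at $\cube^2$. Since $T\cube^2$ is a quasi-category, this unit is a weak equivalence, hence a trivial cofibration.
\end{proof}

\subsection{Comical sets}

A \emph{marked cubical set} is a cubical set with a set of \emph{marked} cubes of positive dimension which contains the degenerate ones. With the maps preserving marked cubes they form a category $\cSet^+$. The forgetful functor $U\colon\cSet^+\to\cSet$ has a left adjoint $(-)^\flat$, which marks only the degenerate cubes.

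The \emph{lax Gray product} $X\otimes Y$ is the geometric product in which a non-degenerate cube $x\otimes y$ is marked exactly when $x$ or $y$ is. It is a biclosed monoidal structure, and both $U$ and $(-)^\flat$ are strong monoidal.

\begin{define}[{\cite[\S2]{DKM}}]
A word $w\in\{0,1,\st\}^k$ is \emph{$(i,\eps)$-critical} if $w_i=\st$ and, on each side of position $i$, the nearest letter different from $1-\eps$, if there is one, is $\st$. A $k$-cube $x$ of a marked cubical set is \emph{$(i,\eps)$-comical} if $x|w$ is marked for every $(i,\eps)$-critical word $w$. In particular $x$ itself is then marked.
\end{define}

For example, a marked square $\sigma$ is $(1,0)$-, $(1,1)$-, $(2,0)$- or $(2,1)$-comical precisely when the edge $\sigma|\st1$, $\sigma|\st0$, $\sigma|1\st$ or $\sigma|0\st$, respectively, is marked.

\begin{define}[{\cite[\S2]{DKM}}]
A \emph{comical set} is a marked cubical set $X$ with the following two properties.
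\begin{description}
\item[C1] For $k\geq1$, every map $\sqcap^k_{i,\eps}\to UX$ which sends the $(i,\eps)$-critical faces in its domain to marked cubes extends to an $(i,\eps)$-comical $k$-cube.
\item[C2] For $k\geq2$, if $x$ is an $(i,\eps)$-comical $k$-cube whose facets other than $\partial_{i,\eps}x$ are marked, then $\partial_{i,\eps}x$ is marked.
\end{description}
It is \emph{$n$-trivial} if all cubes of dimension $>n$ are marked, and \emph{saturated} if it has the extension property for the Rezk maps recalled below. For $n<\infty$, an \emph{$n$-comical set} is a saturated $n$-trivial comical set.
\end{define}

Glue two marked squares along an edge $u$ which ends at the terminal vertex of the first square and starts at the initial vertex of the second. There are four ways to do so. In each square, mark the two edges of the path from the initial to the terminal vertex which avoids $u$. The \emph{elementary Rezk maps} mark the three remaining edges, and the \emph{Rezk maps} are their pushout-products with boundary inclusions on both sides. The only instance that we use directly is the following.
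\begin{description}
\item[R] Let $\sigma,\sigma'$ be marked squares in a saturated comical set with $\sigma|\st1=u=\sigma'|\st0$. If $\sigma|\st0$, $\sigma|1\st$, $\sigma'|0\st$ and $\sigma'|\st1$ are marked, then $u$ is marked.
\end{description}

\begin{thm}[{\cite{DKM}}]\label{t:DKM}
The category $\cSet^+$ has left proper combinatorial model structures whose cofibrations are the monomorphisms and whose fibrant objects are, respectively, the comical sets, the saturated comical sets, and the $n$-comical sets. They are monoidal for the lax Gray product, and Quillen equivalent to the corresponding complicial model structures.
\end{thm}

We write $\cSet^+_n$ for the model structure for $n$-comical sets. By Loubaton's theorem~\cite{Loubaton} it presents the $\infty$-category $\Cat_{(\infty,n)}$ of $(\infty,n)$-categories.

\begin{notate}\label{n:infty}
Saturated comical sets present the limit $\Cat^R$ of the $\Cat_{(\infty,n)}$ along the core functors, by Theorem~\ref{t:DKM} and~\cite{Loubaton}; see also~\cite[Corollary 3.9]{ORWModels}. We write $\Cat_{(\infty,\infty)}$ for the limit along the localization functors. By the main theorem of~\cite{ORWCores}, also proved in~\cite{GHPostnikov}, the reflections onto the $\Cat_{(\infty,n)}$ assemble to a reflective localization $\Cat^R\to\Cat_{(\infty,\infty)}$. We let $\cSet^+_\infty$ be the corresponding left Bousfield localization of the model structure for saturated comical sets.

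Thus $\cSet^+_\infty$ presents $\Cat_{(\infty,\infty)}$, its fibrant objects are comical sets, and its weak equivalences are the maps which are weak equivalences in $\cSet^+_n$ for all finite $n$. The last property shows that it is monoidal.
\end{notate}

\subsection{Mapping objects}

For a cubical set $B$ we write $(-)^B$ for the right adjoint of $B\otimes-$ on $\cSet$, and also for the right adjoint of $B^\flat\otimes-$ on $\cSet^+$. Then $U(X^B)=(UX)^B$. An $m$-cube of $X^{\cube^l}$ is an $(l+m)$-cube $h$ of $X$. For $m\geq1$ it is marked if and only if $h|v\st\cdots\st$ is marked in $X$ for every word $v$ of length $l$.

\begin{define}
Let $a,b$ be vertices of a cubical set $A$. The \emph{mapping object} $A(a,b)$ is the cubical set whose $m$-cubes are the $(m+1)$-cubes $x$ of $A$ such that $\partial_{m+1,0}x$ is constant at $a$ and $\partial_{m+1,1}x$ is constant at $b$. If $A$ is marked, we mark a positive-dimensional cube of $A(a,b)$ when it is marked in $A$.
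\end{define}

A map $B\to A(a,b)$ of cubical sets is the same thing as an edge of $A^B$ from the constant map at $a$ to the constant map at $b$.

\begin{lem}\label{l:hom}
If $X$ is comical, or $n$-comical, then so are $X^B$ and $X(a,b)$. If $X$ is $n$-comical with $n\geq1$, then $X(a,b)$ is $(n-1)$-comical.
\end{lem}
\begin{proof}
The model structures of Theorem~\ref{t:DKM} are monoidal and all objects are cofibrant, so $X^B$ is fibrant. Let $X'$ be the value at $X$ of the right adjoint of $-\otimes(\cube^1)^\flat$. For the same reason the endpoint map $X'\to X\times X$ is a fibration. An $m$-cube of $X'$ is marked exactly when the corresponding $(m+1)$-cube and its two facets in the last direction are marked. Hence the fibre over $(a,b)$ is $X(a,b)$, which is therefore fibrant. The last claim follows from the shift in dimension.
\end{proof}

\section{The moving lemma}\label{sec:moving}

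We now prove a cubical counterpart of the moving lemma of~\cite[\S4]{GHL}. It moves a cube into a mapping object by composing it with degenerate cubes, without affecting whether it is marked. We will later need to speak of composites in the absence of a marking, so we define them relative to an arbitrary set of squares.

\begin{define}\label{d:composite}
Let $Z$ be a cubical set, $S$ a set of squares of $Z$, and $e,e'$ edges with $e(1)=e'(0)$. An edge $z$ is a \emph{right $S$-composite} of $(e,e')$ if there is a $\sigma\in S$ with
\[ \sigma|\st0=e,\qquad \sigma|1\st=e',\qquad \sigma|\st1=z,\qquad \sigma|0\st\text{ degenerate}. \]
It is a \emph{left $S$-composite} of $(e,e')$ if there is a $\sigma\in S$ with
\[ \sigma|0\st=e,\qquad \sigma|\st1=e',\qquad \sigma|\st0=z,\qquad \sigma|1\st\text{ degenerate}. \]

A \emph{string} is a sequence $(e_{-p},\dots,e_p)$ of consecutive edges. An \emph{$S$-composite} of the string is the last term of a sequence $z_0,\dots,z_{2p}$ such that $z_0=e_0$ and, for $1\leq j\leq p$,
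\begin{itemize}
\item $z_j$ is a right $S$-composite of $(z_{j-1},e_j)$;
\item $z_{p+j}$ is a left $S$-composite of $(e_{-j},z_{p+j-1})$.
\end{itemize}
It is an edge from $e_{-p}(0)$ to $e_p(1)$. When $Z$ is marked and $S$ is its set of marked squares, we speak of a \emph{marked composite}.
\end{define}

Maps of marked cubical sets preserve marked composites. In a comical set every string has a marked composite, by \textbf{C1} for $\sqcap^2_{2,1}$ and $\sqcap^2_{2,0}$.

By a \emph{row of $k$-cubes} in $X$ we mean a string in $X^{\cube^{k-1}}$. Its composites are taken in $X^{\cube^{k-1}}$, and are again $k$-cubes of $X$.

\begin{lem}\label{l:composite}
Let $X$ be a comical set, let $k\geq1$, and let $z$ be a marked composite of a row $(e_{-p},\dots,e_p)$ of $k$-cubes.
\begin{enumerate}
\item If all the $e_j$ are marked in $X$, then so is $z$.
\item Suppose that $e_j$ is $(k,0)$-comical for $j>0$ and $(k,1)$-comical for $j<0$. Then $z$ is marked in $X$ if and only if $e_0$ is.
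\end{enumerate}
\end{lem}
\begin{proof}
Consider first a single right composite $z$ of $(e,e')$. It is witnessed by a $(k+1)$-cube $h$ of $X$ such that $h|v\st\st$ is marked for every word $v$ of length $k-1$, such that
\[ \partial_{k+1,0}h=e,\qquad \partial_{k,1}h=e',\qquad \partial_{k+1,1}h=z, \]
and such that $\partial_{k,0}h$ does not depend on its last variable. So every face $h|v0\st$ is degenerate, and all facets of $h$ other than the three displayed ones are marked.

A $(k+1,1)$-critical word has the form $v\st\st$ or $v0\st$. Hence $h$ is $(k+1,1)$-comical. By \textbf{C2}, if $e$ and $e'$ are marked, then so is $z$.

A $(k+1,0)$-critical word has either the form $v\st\st$, or the form $v1\st$ with $v\st$ a $(k,0)$-critical word. Moreover $h|v1\st=e'|v\st$. Hence, if $e'$ is $(k,0)$-comical, then $h$ is $(k+1,0)$-comical. In this case \textbf{C2} shows that $e$ is marked whenever $z$ is.

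Exchanging the letters $0$ and $1$ gives the corresponding statements for a left composite $z$ of $(e,e')$. If $e$ and $e'$ are marked, then so is $z$. If $e$ is $(k,1)$-comical and $z$ is marked, then so is $e'$. Both claims now follow by induction along the sequence $z_0,\dots,z_{2p}$.
\end{proof}

\begin{const}\label{cn:row}
Let $x$ be a $k$-cube of a cubical set $A$, with $k\geq2$. Put $a=x(0,\dots,0)$ and $b=x(1,\dots,1)$. For $1\leq j\leq k-1$ define $k$-cubes
\begin{align*}
x^-_j(t_1,\dots,t_k)&=x(t_1,\dots,t_{j-1},\,t_j\wedge t_k,\,0,\dots,0),\\
x^+_j(t_1,\dots,t_k)&=x(t_1,\dots,t_{j-1},\,t_j\vee t_k,\,1,\dots,1).
\end{align*}
These substitutions belong to $\cube$, since $t_j$ and $t_k$ become adjacent once the unused variables are deleted.

As an edge of $A^{\cube^{k-1}}$, the cube $x_j^-$ goes from $x(t_1,\dots,t_{j-1},0,\dots,0)$ to $x(t_1,\dots,t_j,0,\dots,0)$. The cube $x_j^+$ goes from $x(t_1,\dots,t_j,1,\dots,1)$ to $x(t_1,\dots,t_{j-1},1,\dots,1)$. Therefore
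\[ (x^-_1,\dots,x^-_{k-1},\;x,\;x^+_{k-1},\dots,x^+_1) \]
is a row, which we call the \emph{standard row} of $x$. It is natural in $A$. It goes from the constant cube at $a$ to the constant cube at $b$, so each of its composites is a $(k-1)$-cube of $A(a,b)$.
\end{const}

\begin{lem}[The moving lemma]\label{l:moving}
Let $x$ be a $k$-cube of a comical set $X$, with $k\geq2$, and let $z$ be any marked composite of its standard row. Then $x$ is marked in $X$ if and only if $z$ is marked in $X(a,b)$.
\end{lem}
\begin{proof}
By Lemma~\ref{l:composite}(2) it is enough to show that $x^+_j$ is $(k,0)$-comical and that $x^-_j$ is $(k,1)$-comical. We treat $x_j^+$; for $x_j^-$ exchange $0$ with $1$ and $\vee$ with $\wedge$.

Let $v\st$ be a $(k,0)$-critical word. This means that the last letter of $v$ different from $1$, if any, is $\st$. If $v_l=\st$ for some $l>j$, then $x^+_j|v\st$ does not depend on $t_l$. Otherwise $v_l=1$ for all $l>j$, and $v_j$ is $1$ or $\st$. If $v_j=1$, then the face does not depend on $t_k$. If $v_j=\st$, then $t_j$ and $t_k$ are adjacent variables of the face, and it depends on them only through $t_j\vee t_k$. In every case the face is degenerate, hence marked.
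\end{proof}

\section{Invertible squares in comical sets}\label{sec:squares}

The composites in the moving lemma are defined using marked squares. This section describes those squares in terms of the underlying cubical set alone.

\begin{define}\label{d:square}
A square $\cube^2\to A$ in a cubical set is \emph{invertible} if it extends to a map $K\to A$.
\end{define}

Every cubical map preserves invertible squares. Every square in the nerve of a poset $Q$ is invertible, since a monotone map $[1]^2\to Q$ induces a map $K\to\rN Q$.

\begin{prop}\label{p:marked-squares}
In a comical set $X$ every marked square is invertible.
\end{prop}
\begin{proof}
Let $A\subseteq UX$ consist of the cubes $\cube^k\to UX$ which send all cubes of dimension $\geq2$ to marked cubes. This is a cubical subset, and it contains the marked squares. By Corollary~\ref{c:extend} it suffices to show that $A$ is a cubical quasi-category.

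Take a map $\sqcap^k_{i,\eps}\to A$ with $k\geq2$ and degenerate critical edge. All other critical faces have dimension $\geq2$, so \textbf{C1} gives an $(i,\eps)$-comical filler $x$ in $X$. The only faces of $x$ outside the open box are $x$ and $\partial_{i,\eps}x$. The first is marked. The second is an edge if $k=2$, and is marked by \textbf{C2} if $k\geq3$. Hence $x$ lies in $A$.
\end{proof}

The converse is the heart of the paper.

\begin{thm}\label{t:squares}
In an $n$-comical set every invertible square is marked.
\end{thm}

\begin{rem}
The only non-degenerate facets of the $3$-cube $(t_1\vee t_3,t_2)$ of $K$ are the identity square and its transpose. This cube suggests that the transpose is an inverse. However, for $n\geq3$ its image is not known to be marked, and an attempt to invert it leads to cubes of ever higher dimension. We avoid this by mapping the whole nerve of a second poset $Q$ to a mapping object, where $n$ is smaller. The elements of $Q$ are paths across the square, which differ in the times at which the two coordinates jump.
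\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:squares}]
We argue by induction on $n$. For $n\leq1$ all squares are marked. Let $n\geq2$, let $Y$ be an $n$-comical set, and let $g\colon K\to UY$ be a cubical map. We must show that the square $x=g(\id)$ is marked. We write the elements of $[1]^2$ as $00,01,10,11$, and put $a=g(00)$ and $b=g(11)$.

\smallskip\noindent[\textbf{Step 1}]
Let $Q=[1]\times[2]$. Define a monotone map $\varphi\colon Q\times[5]\to[1]^2$ as follows: the first coordinate of $\varphi((p,q),r)$ is $1$ exactly when $r+2p\geq4$, and the second is $1$ exactly when $r+2q\geq5$. Its values are:
\[
\begin{array}{c|cccccc}
(p,q)\backslash r&0&1&2&3&4&5\\ \hline
(0,0)&00&00&00&00&10&11\\
(1,0)&00&00&10&10&10&11\\
(0,1)&00&00&00&01&11&11\\
(1,1)&00&00&10&11&11&11\\
(0,2)&00&01&01&01&11&11\\
(1,2)&00&01&11&11&11&11
\end{array}
\]
For $1\leq j\leq5$ the restriction of $\varphi$ to $Q\times\{j-1,j\}$ gives a map
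\[ f_j\colon \rN Q\otimes\cube^1\longrightarrow\rN(Q\times[1])\longrightarrow K\xrightarrow{\ g\ }UY. \]
These maps form a string $(f_1,\dots,f_5)$ in $Y^{\rN Q}$, with middle term $f_3$, from the constant map at $a$ to the constant map at $b$. Since $Y^{\rN Q}$ is comical by Lemma~\ref{l:hom}, we may choose a marked composite. It is a map of cubical sets
\[ G\colon\rN Q\longrightarrow U\bigl(Y(a,b)\bigr). \]

Let $c$ be an edge of $\rN Q$. Restriction along $c$ is a map of marked cubical sets $Y^{\rN Q}\to Y^{\cube^1}$. Hence $G(c)$, viewed as a square of $Y$, is a marked composite of the row
\begin{equation}\label{e:row}
\bigl(g(\rho^c_1),\dots,g(\rho^c_5)\bigr),\qquad \rho^c_j(t_1,t_2)=\varphi\bigl(c(t_1),\,j-1+t_2\bigr).
\end{equation}
The square $\rho^c_j$ of $K$ is read off from two lines and two consecutive columns of the table. We name five edges of $\rN Q$:
\begin{equation}\label{e:grid}
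\begin{tikzcd}
(0,0)\ar[r]\ar[d,"c_1"']&(0,1)\ar[r,"c_3"]\ar[d,"c_0"]&(0,2)\ar[d,"c_4"]\\
(1,0)\ar[r,"c_2"']&(1,1)\ar[r]&(1,2)
\end{tikzcd}
\end{equation}

\smallskip\noindent[\textbf{Step 2}]
We show that $G(c_1),\dots,G(c_4)$ are marked. A square of $K$ which takes at most two values is degenerate. Indeed, it factors through a monotone map $[1]^2\to[1]$, and such a map is a constant, a projection, $\wedge$ or $\vee$. The sets of values of the squares $\rho^c_j$ are:
\[
\begin{array}{c|ccccc}
c\backslash j&1&2&3&4&5\\ \hline
c_1&\{00\}&\{00,10\}&\{00,10\}&\{00,10\}&\{10,11\}\\
c_2&\{00\}&\{00,10\}&\{10,11\}&\{10,11\}&\{10,11\}\\
c_3&\{00,01\}&\{00,01\}&\{00,01\}&\{01,11\}&\{11\}\\
c_4&\{00,01\}&\{01,11\}&\{01,11\}&\{01,11\}&\{11\}
\end{array}
\]
So for these four edges the row~\eqref{e:row} consists of degenerate squares, and Lemma~\ref{l:composite}(1) applies.

\smallskip\noindent[\textbf{Step 3}]
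We show that $G(c_0)$ is marked. Let $\sigma$ and $\sigma'$ be the images under $G$ of the two squares of~\eqref{e:grid}, namely $(t_1,t_2)\mapsto(t_1,t_2)$ and $(t_1,t_2)\mapsto(t_1,t_2+1)$. They are invertible squares of $Y(a,b)$, which is $(n-1)$-comical by Lemma~\ref{l:hom}. By the induction hypothesis they are marked. We have $\sigma|\st1=G(c_0)=\sigma'|\st0$, and
\[ \sigma|\st0=G(c_1),\quad \sigma|1\st=G(c_2),\quad \sigma'|0\st=G(c_3),\quad \sigma'|\st1=G(c_4). \]
By Step 2 and property \textbf{R} in $Y(a,b)$, the edge $G(c_0)$ is marked. In other words, $G(c_0)$ is a marked square of $Y$.

\smallskip\noindent[\textbf{Step 4}]
Finally, consider the row~\eqref{e:row} for $c=c_0$. It is given by the lines $(0,1)$ and $(1,1)$ of the first table. The middle square $\rho^{c_0}_3$ is the identity of $[1]^2$, so the middle term of the row is $x$.

For $j=1,2$ the square $\rho^{c_0}_j$ is degenerate and its edge $\rho^{c_0}_j|0\st$ is constant at $00$. So $g(\rho^{c_0}_j)$ is $(2,1)$-comical. For $j=4,5$ the square $\rho^{c_0}_j$ is degenerate and its edge $\rho^{c_0}_j|1\st$ is constant at $11$. So $g(\rho^{c_0}_j)$ is $(2,0)$-comical. By Lemma~\ref{l:composite}(2) and Step 3, the square $x$ is marked.
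\end{proof}

\section{Marked cubes are invertible cubes}\label{sec:cubes}

With the squares understood, the moving lemma lets us treat all dimensions. We prove the following.

\begin{thm}\label{t:rigidity}
Let $X$ be a comical set and let $Y$ be an $n$-comical set. Every cubical map $UX\to UY$ preserves marked cubes. In particular, $U$ is fully faithful on $n$-comical sets.
\end{thm}

We first extend Definition~\ref{d:square}. An \emph{intrinsic composite} of a string in a cubical set $Z$ is an $S$-composite, where $S$ is the set of invertible squares of $Z$. For a row of $k$-cubes in $A$ this is applied to $Z=A^{\cube^{k-1}}$.

\begin{define}\label{d:invertible}
We define the \emph{invertible} $k$-cubes of all cubical sets $A$ by recursion on $k$, the case $k=2$ being Definition~\ref{d:square}.
\begin{itemize}
\item An edge $u$ is invertible if there are invertible squares $\sigma,\sigma'$ with $\sigma|\st1=u=\sigma'|\st0$ such that $\sigma|\st0$, $\sigma|1\st$, $\sigma'|0\st$ and $\sigma'|\st1$ are degenerate.
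\item For $k\geq3$, a $k$-cube with initial vertex $a$ and terminal vertex $b$ is invertible if its standard row has an intrinsic composite which is an invertible $(k-1)$-cube of $A(a,b)$.
\end{itemize}
We write $A^\natural$ for $A$ marked by the cubes which are invertible or degenerate.
\end{define}

\begin{lem}\label{l:functorial}
Every cubical map preserves invertible cubes. Hence $A\mapsto A^\natural$ is a functor $\cSet\to\cSet^+$.
\end{lem}
\begin{proof}
This is clear for squares, and hence for edges. A map $f\colon A\to B$ induces cubical maps $A^{\cube^{k-1}}\to B^{\cube^{k-1}}$ and $A(a,b)\to B(fa,fb)$. The first preserves standard rows and intrinsic composites. The second preserves invertible $(k-1)$-cubes, by induction on $k$.
\end{proof}

\begin{prop}\label{p:cubes}
\leavevmode
\begin{enumerate}
\item In a comical set every marked cube is invertible.
\item In an $n$-comical set every invertible cube is marked.
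\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X$ be comical. For squares this is Proposition~\ref{p:marked-squares}.

Let $u\colon a\to b$ be a marked edge. Form an open box $\sqcap^2_{1,0}\to UX$ with $u$ on the face $\st1$ and the other two edges constant at $b$. Form also an open box $\sqcap^2_{1,1}\to UX$ with $u$ on the face $\st0$ and the other two edges constant at $a$. In both the critical edge is $u$. By \textbf{C1} they have marked fillers $\sigma$ and $\sigma'$. These squares are invertible, so $u$ is invertible.

For $k\geq3$ we use induction on $k$, for all comical sets at once. Let $x$ be a marked $k$-cube. Since $X^{\cube^{k-1}}$ is comical, the standard row of $x$ has a marked composite $z$. By Proposition~\ref{p:marked-squares} applied to $X^{\cube^{k-1}}$, it is an intrinsic composite. By Lemma~\ref{l:moving} it is a marked $(k-1)$-cube of the comical set $X(a,b)$, and so it is invertible there. Thus $x$ is invertible.

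(2) Let $Y$ be $n$-comical. For squares this is Theorem~\ref{t:squares}, and the case of edges then follows from \textbf{R}. For $k\geq3$ we use induction on $k$, for all $n$-comical sets at once. Let $x$ be an invertible $k$-cube, and let $z$ be an intrinsic composite of its standard row which is invertible in $Y(a,b)$. Both $Y(a,b)$ and $Y^{\cube^{k-1}}$ are $n$-comical by Lemma~\ref{l:hom}. By induction $z$ is marked in $Y(a,b)$. By Theorem~\ref{t:squares} applied to $Y^{\cube^{k-1}}$, it is a marked composite of the standard row. Lemma~\ref{l:moving} now shows that $x$ is marked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigidity}]
A marked cube of $X$ is invertible by Proposition~\ref{p:cubes}(1). Its image is invertible by Lemma~\ref{l:functorial}, and hence marked by Proposition~\ref{p:cubes}(2).
\end{proof}

\section{The main equivalence}\label{sec:main}

We now construct the model structure. From here on $0\leq n\leq\infty$, with $n=\infty$ understood as in Notation~\ref{n:infty}. As in~\cite[\S7]{GHL}, and in the diagrammatic setting in~\cite{CH}, the comparison rests on the fact that restoring the marking is a trivial cofibration.

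\begin{lem}\label{l:counit}
\leavevmode
\begin{enumerate}
\item For every cubical set $A$ the map $A^\flat\to A^\natural$ is a trivial cofibration in $\cSet^+_n$.
\item If $Y$ is fibrant in $\cSet^+_n$, then $Y=(UY)^\natural$. In particular the counit $(UY)^\flat\to Y$ is a weak equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the description of the weak equivalences of $\cSet^+_\infty$ we may assume that $n$ is finite. Any map from $A^\flat$ to an $n$-comical set extends to $A^\natural$, by Lemma~\ref{l:functorial} and Proposition~\ref{p:cubes}(2). The cofibration $A^\flat\to A^\natural$ is also an epimorphism. It therefore has the left lifting property with respect to every map between fibrant objects, and Proposition~\ref{p:model}(1) applies.

(2) By (1) the counit extends to $(UY)^\natural$, so the invertible cubes of $Y$ are marked. The converse is Proposition~\ref{p:cubes}(1).
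\end{proof}

\begin{thm}\label{t:main}
There is a combinatorial model structure $\cSet_n$ on cubical sets in which the cofibrations are the monomorphisms, and a map $f$ is a weak equivalence if and only if $f^\flat$ is one in $\cSet^+_n$. It is monoidal for the geometric product, and
\[ (-)^\flat\colon\cSet_n\rightleftarrows\cSet^+_n\colon U \]
is a Quillen equivalence. In particular $\cSet_n$ presents $\Cat_{(\infty,n)}$.
\end{thm}
\begin{proof}
Let $W$ be the proposed class of weak equivalences. It has the two-out-of-three property and is closed under retracts. A map $f$ is a monomorphism if and only if $f^\flat$ is. By Proposition~\ref{p:model}(2), the model structure exists provided that $W$ contains every map $p\colon A\to B$ with the right lifting property for all monomorphisms.

In $\cSet^+_n$, factor $(\partial\cube^1)^\flat\to(\cube^0)^\flat$ as a cofibration into an object $E$ followed by a trivial fibration. Put $J=UE$. Since $E$ is fibrant, Lemma~\ref{l:counit}(2) shows that $J\to\cube^0$ is in $W$. The functor $A^\flat\otimes-$ is left Quillen and all objects are cofibrant. Hence the projection $A\otimes J\to A$ is in $W$, and the map
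\[ (i_0,i_1)\colon A\amalg A=A\otimes\partial\cube^1\longrightarrow A\otimes J \]
is a monomorphism. Being sections of the projection, $i_0$ and $i_1$ are in $W$.

Choose a section $s$ of $p$, and a lift $H$ in the square
\[
\begin{tikzcd}[column sep=large]
A\amalg A\ar[r,"{(\id,\,sp)}"]\ar[d]&A\ar[d,"p"]\\
A\otimes J\ar[r]\ar[ur,dotted,"H"]&B
\end{tikzcd}
\]
whose bottom map is the projection followed by $p$. From $Hi_0=\id$ we get $H\in W$, and so $sp=Hi_1\in W$. Since $p$ is a retract of $sp$, it lies in $W$. This proves existence.

The functor $(-)^\flat$ is strong monoidal, preserves colimits, and preserves and reflects both cofibrations and weak equivalences. So $\cSet_n$ is monoidal because $\cSet^+_n$ is, and the adjunction is a Quillen adjunction. It is a Quillen equivalence by Lemma~\ref{l:counit}(2) and Proposition~\ref{p:model}(3).
\end{proof}

The fibrant objects can be described without reference to any chosen marking.

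\begin{prop}\label{p:fibrant}
A cubical set $A$ is fibrant in $\cSet_n$ if and only if $A^\natural$ is fibrant in $\cSet^+_n$. For finite $n$ this says that $A^\natural$ is an $n$-comical set. The functors $U$ and $(-)^\natural$ are mutually inverse isomorphisms between the two categories of fibrant objects, and they preserve the fibrations and the weak equivalences between such objects.
\end{prop}
\begin{proof}
If $A^\natural$ is fibrant, then so is $A=U(A^\natural)$. Conversely, let $A$ be fibrant, and choose a trivial cofibration $A^\flat\to Y$ with $Y$ fibrant. Its adjoint $A\to UY$ is a monomorphism, and a weak equivalence by Theorem~\ref{t:main}. It therefore has a retraction. Applying $(-)^\natural$ shows that $A^\natural$ is a retract of $(UY)^\natural=Y$, hence fibrant. Together with Lemma~\ref{l:counit}(2), this gives the isomorphism of categories.

As a right Quillen functor, $U$ preserves fibrations, and weak equivalences between fibrant objects. The functor $(-)^\natural$ preserves weak equivalences by Lemma~\ref{l:counit}(1). Finally, let $p$ be a fibration between fibrant cubical sets. Write $p^\natural=qj$ with $j$ a trivial cofibration and $q$ a fibration. All objects involved are fibrant, so $Uj$ is a trivial cofibration and $p$ is a retract of $Uq$. Then $p^\natural$ is a retract of $(Uq)^\natural=q$, hence a fibration.
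\end{proof}

\section{The cubical nerve and the Gray product}\label{sec:nerve}

We end with the consequences for the $\infty$-category $\Cat_{(\infty,n)}$ itself, and with two examples which show the limits of rigidity.

\subsection{Density of the box category}

Let $\gamma\colon\cSet\to\Cat_{(\infty,n)}$ be the localization functor given by Theorem~\ref{t:main}. By the \emph{Gray product} on $\Cat_{(\infty,n)}$ we mean the monoidal structure presented by the lax Gray product on $\cSet^+_n$. It corresponds to Verity's Gray product under triangulation~\cite{CKM}. Since $(-)^\flat$ is strong monoidal, $\gamma$ is monoidal, and so is its restriction
\[ c\colon\cube\longrightarrow\Cat_{(\infty,n)}. \]
This functor sends $[1]^k$ to the \emph{lax $k$-cube}, the $k$-th Gray power of $\gamma(\cube^1)$. We write $\mathcal P(\cube)$ for the $\infty$-category of presheaves of spaces on $\cube$.

\begin{thm}\label{t:dense}
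The functor $c$ is dense. That is, the cubical nerve
\[ \Cat_{(\infty,n)}\longrightarrow\mathcal P(\cube),\qquad \mathcal C\longmapsto\Map(c(-),\mathcal C), \]
is fully faithful.
\end{thm}
\begin{proof}
The nerve has a left adjoint $L$, the colimit-preserving extension of $c$. We must show that $L$ is a localization.

Let $d\colon\cSet\to\mathcal P(\cube)$ be the inclusion of the discrete presheaves. Then $Ld$ is the left Kan extension of $c$ to $\cSet$, so there is a natural map $Ld\to\gamma$ which is invertible on representables. Both $d$ and $\gamma$ preserve coproducts, pushouts along monomorphisms, and colimits of sequences of monomorphisms. Induction on skeleta therefore gives $Ld\simeq\gamma$.

By Proposition~\ref{p:infty}(1) we can write $L\simeq\overline L\lambda$, where $\lambda\colon\mathcal P(\cube)\to\mathcal D$ is a reflective localization and $\overline L$ is conservative and preserves colimits. Since $\overline L\lambda d\simeq\gamma$, the functor $\lambda d$ inverts the weak equivalences of $\cSet_n$. Hence $\lambda d\simeq s\gamma$ for some $s\colon\Cat_{(\infty,n)}\to\mathcal D$, and $\overline Ls\simeq\id$. As $\overline L$ is conservative and preserves colimits, it follows that $s$ preserves colimits.

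Now $sL$ and $\lambda$ preserve colimits, and they agree on $\cube$ because $sLd\simeq s\gamma\simeq\lambda d$. Thus $s\overline L\lambda\simeq\lambda$, and so $s\overline L\simeq\id$. This shows that $\overline L$ is an equivalence.
\end{proof}

\begin{cor}\label{c:gray}
The Gray product on $\Cat_{(\infty,n)}$ is a monoidal localization of the Day convolution on $\mathcal P(\cube)$. Moreover:
\begin{enumerate}
\item For every presentably monoidal $\infty$-category $\mathcal V$, restriction along $c$ is fully faithful from colimit-preserving monoidal functors $\Cat_{(\infty,n)}\to\mathcal V$ to monoidal functors $\cube\to\mathcal V$.
\item Any biclosed monoidal structure on $\Cat_{(\infty,n)}$ for which $c$ admits a monoidal structure is equivalent to the Gray product.
\end{enumerate}
\end{cor}
\begin{proof}
Give $\Cat_{(\infty,n)}$ any monoidal structure as in (2), for instance the Gray product. By Proposition~\ref{p:infty}(2) the functor $L$ is monoidal, and by Theorem~\ref{t:dense} it is a localization. By Proposition~\ref{p:infty}(3) it is then the monoidal localization of $\mathcal P(\cube)$ at the maps which $L$ inverts. This class does not depend on the chosen structure, which proves the first claim and (2). Claim (1) follows by combining the two universal properties.
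\end{proof}

\subsection{The role of connections}

\begin{rem}
The simplicial analogue of Theorem~\ref{t:rigidity} fails for $n=2$. The simplex $\Delta^2$ with all simplices of dimension $\geq2$ marked is the complicial nerve of the poset $[2]$. Any unmarked triangle of a $2$-complicial set defines a simplicial map out of it which does not preserve the marking.
\end{rem}

For cubical sets without connections rigidity fails as well, already among nerves of strict $3$-categories. Recall that the strict lax cube $I^{\otimes k}$ is the strict $\omega$-category freely generated by the faces of $[1]^k$; see~\cite{ABS,Steiner}. The source of a face is a composite of its facets $\partial_{i,\eps}$ with $i+\eps$ odd, each occurring once, whiskered by faces of these facets. The target is described in the same way with $i+\eps$ even. The $k$-cubes of the \emph{strict cubical nerve} of a strict $\omega$-category $C$ are the functors $I^{\otimes k}\to C$. For a poset $P$ this nerve is $\rN P$.

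\begin{prop}\label{p:no-connections}
There are a strict $3$-category $C$, whose only invertible cells are identities, and a map from $\rN[1]$ to the strict cubical nerve of $C$ which commutes with faces and degeneracies and sends a commutative square to a non-invertible $2$-cell.
\end{prop}
\begin{proof}
Let $C$ have one object, one $1$-cell, and two $2$-cells $\mathbf 1$ and $\mathbf 0$, which compose by multiplication. Its $3$-cells are the identity of $\mathbf 1$ and, for each pair of $2$-cells $\alpha,\beta$, one further \emph{zero} cell $\alpha\to\beta$. The identity of $\mathbf 0$ is the zero cell, and any composite involving a zero cell is a zero cell. This is a strict $3$-category whose only invertible cells are identities.

Call a monotone map $[1]^m\to[1]$ \emph{simple} if it depends on at most one variable. We claim that a monotone map $u\colon[1]^4\to[1]$ is simple if its four source facets are simple.

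These facets are the ones containing the vertex $0101$, and they cover all vertices except $p=1010$. Let $v\colon\mathbb F_2^4\to\mathbb F_2$ be the affine function which agrees with $u$ at $0101$ and at its four neighbours. Simple maps are affine, so $u=v$ away from $p$. Any two variables are both free on some source facet, so $v$ depends on at most one variable. If $u(p)=1$ and $v(p)=0$, then monotonicity gives $v(1110)=v(1011)=1$, so $v$ depends on $t_2$ and $t_4$. If $u(p)=0$ and $v(p)=1$, then $v(0010)=v(1000)=0$, so $v$ depends on $t_1$ and $t_3$. Both cases are impossible. Hence $u=v$, which proves the claim. Reversing the order of the variables gives the same claim for the target facets.

Given a monotone map $u\colon[1]^k\to[1]$, we define $\psi(u)\colon I^{\otimes k}\to C$. Send a $2$-face to $\mathbf 1$ if $u$ is simple on it, and to $\mathbf 0$ otherwise. Send a $3$-face to the identity of $\mathbf 1$ if $u$ is simple on it, and otherwise to the zero cell with the required source and target. It remains to check that the source and target of each $4$-face have the same image. If $u$ is simple on that face, both images are the identity of $\mathbf 1$. If not, both are zero cells by the claim, and parallel zero cells are equal.

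The assignment $\psi$ clearly commutes with faces. To see that it commutes with degeneracies, suppose that $u$ does not depend on $t_i$, and consider a face on which $t_i$ is free. If it is a $2$-face, it is simple and is sent to $\mathbf 1$. If it is a $3$-face, its two facets in direction $i$ carry the same square, one in the source and one in the target, and its other facets are simple. It is therefore sent to the identity of the image of that square, as required.

Finally, $\psi$ sends the commutative square $t_1\wedge t_2$ to the $2$-cell $\mathbf 0$.
\end{proof}

\begin{rem}
Both kinds of connections were used in Construction~\ref{cn:row} and in the proof of Theorem~\ref{t:squares}. We do not know whether one kind suffices for all $n$.
\end{rem}

\appendix

\section{Recollections on model structures and localizations}

For reference we state the general results used in \S\ref{sec:main} and \S\ref{sec:nerve}.

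\begin{prop}\label{p:model}
\leavevmode
\begin{enumerate}
\item A cofibration in a model category is trivial if it has the left lifting property with respect to all fibrations between fibrant objects \cite[Lemma 7.14]{JT}.
\item Let $F\colon\mathcal K\to\mathcal M$ be a left adjoint from a locally presentable category to a combinatorial model category. Call a map of $\mathcal K$ a cofibration, or a weak equivalence, if its image under $F$ is one. If every map with the right lifting property for all cofibrations is a weak equivalence, then these classes define a combinatorial model structure on $\mathcal K$ \cite[Theorem 2.23]{BHKKRS}.
\item Let $F\dashv G$ be a Quillen adjunction between model categories in which all objects are cofibrant. If $F$ reflects weak equivalences and the counit is a weak equivalence at every fibrant object, then the adjunction is a Quillen equivalence \cite[Corollary 1.3.16]{Hovey}.
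\end{enumerate}
\end{prop}

\begin{prop}\label{p:infty}
\leavevmode
\begin{enumerate}
\item A colimit-preserving functor between presentable $\infty$-categories factors as a reflective localization followed by a conservative colimit-preserving functor \cite[Propositions 5.5.4.15, 5.5.4.16 and 5.5.4.20]{HTT}.
\item Let $\mathcal A$ be a small monoidal $\infty$-category and $\mathcal V$ a presentably monoidal one. Restriction is an equivalence from colimit-preserving monoidal functors $\mathcal P(\mathcal A)\to\mathcal V$, for the Day convolution, to monoidal functors $\mathcal A\to\mathcal V$ \cite[\S4.8.1]{HA}.
\item Let $W$ be a class of maps in a monoidal $\infty$-category $\mathcal E$ which is stable under tensoring with objects on both sides. Then the localization $\mathcal E\to\mathcal E[W^{-1}]$ is monoidal, and it is universal among monoidal functors which invert $W$ \cite[\S4.1.7]{HA}.
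\end{enumerate}
\end{prop}

\end{document}
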